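# Linear integrable couplings of a generalized D-Kaup–Newell hierarchy: classification and Hamiltonian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the homogeneous linear integrable couplings of the reduced generalized D-Kaup–Newell (D-KN) hierarchy, reducible or not, with any number of new potentials. Up to nondegenerate differential substitutions, each comes from a finite-dimensional representation of $sl_2[\lambda]\oplus\mathfrak z$, where the abelian algebra $\mathfrak z$ corresponds to the times and the conservation laws. We determine which representations occur and list the irreducible couplings without repetition. The coupling of McAnally and Ma belongs to one class in this infinite-parameter list. A linear coupling with a local Hamiltonian structure either contains the linearized hierarchy or comes from $\mathfrak z$ alone. The same results hold for the AKNS hierarchy.

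## 1. Introduction

An integrable coupling extends a commuting hierarchy by new potentials that are driven by the old ones and do not act back on them. The basic case is the linear one,
$$u_{t_m}=K_m(u),\qquad v_{t_m}=S_m(u,\partial_x)\,v,\qquad m\ge0. \tag{1}$$
Here the $S_m$ are matrix differential operators with differential polynomial coefficients, and the extended flows commute. The coupling is *homogeneous* if the scaling symmetry of the original hierarchy extends to it.

Couplings have been built from perturbations [3], semi-direct sums of Lie algebras [4] and Frobenius algebras [5]. Kupershmidt [6] posed the problem of finding all extensions (1), which he called dark equations, and found the scalar homogeneous ones for the first two nontrivial KdV flows. Later classifications [7, 8] also fix a small number of components. Prolongation theory [9, 10] describes finite-dimensional zero-curvature representations. It does not apply directly to (1), where all $x$-derivatives of $v$ are independent and no spectral parameter is given.

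We consider the generalized D-KN spectral problem of McAnally and Ma [2],
$$\phi_x=\begin{pmatrix}\lambda^2-r&\lambda p+s\\ \lambda q+w&-\lambda^2+r\end{pmatrix}\phi . \tag{2}$$
All its flows leave $r-\frac12pq$ unchanged, and the reduced hierarchy is the case $r=\frac12pq$. In [1] these authors constructed one coupling of the full hierarchy and one of its reduction, together with Hamiltonian structures. We determine all homogeneous linear couplings of the reduced hierarchy. Each of them also extends to the full hierarchy.

Section 2 constructs couplings from enlarged Lax matrices and proves that there are no others (Theorems 2.6 and 2.7). Section 3 identifies the coupling of [1] and shows that its class is the only nontrivial irreducible one admitting a local Hamiltonian structure (Theorem 3.2). We borrow the symbolic method [11, 12], the study of resonance sets [13], formal dressing [14] and loop modules [15]. The action of a Lie algebra on solutions is modelled on Picard–Vessiot theory.

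## 2. Integrable couplings

We work over $\mathbb C$. Put $H=\operatorname{diag}(1,-1)$ and
$$W=\sum_{i\ge0}W_i\lambda^{-i}=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad V_m=(\lambda^mW)_+=\begin{pmatrix}A_m&B_m\\C_m&-A_m\end{pmatrix}, \tag{3}$$
with $W_0=H$ and $a^2+bc=1$. The coefficients $b_i,c_i$, $i\ge1$, freely generate a polynomial algebra $\mathcal A$. The equations $\partial_mW=[V_m,W]$ define commuting derivations of $\mathcal A$, and the $V_m$ satisfy the zero-curvature equations [16].

Fix $N\ge1$ and put $x=t_N$. Up to nonlinear terms in earlier generators, $\partial_mb_i=2b_{i+m}$ and $\partial_mc_i=-2c_{i+m}$. Hence $\mathcal A$ is the algebra of differential polynomials in $u=(b_1,c_1,\dots,b_N,c_N)$. For $N=2$ this is the reduced generalized D-KN hierarchy, with $u=(p,q,s,w)$. For $N=1$ it is the AKNS hierarchy.

The *degree* of a monomial is its number of factors. Its *weight* is defined by $\operatorname{wt}b_i=\operatorname{wt}c_i=i$. Let $\mathcal A_+$ be the ideal generated by all $b_i,c_i$, and let $R=\mathbb C[\partial_0,\partial_1,\dots]$. We describe (1) through the module of linear differential expressions in $v$.

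**Definition.** A *coupling* is a $\mathbb Z$-graded $\mathcal A$-module $\mathcal M$ with a homogeneous basis and with commuting operators $\partial_m$ of weight $m$ that obey the Leibniz rule. Its *vacuum fibre* $M=\mathcal M/\mathcal A_+\mathcal M$ must be finitely generated over $\mathbb C[\partial_N]$. The *rank* of $\mathcal M$ is the rank of $M$ over this ring.

By the graded Nakayama lemma, $\mathcal M$ is generated by finitely many elements under $\mathcal A$ and $\partial_N$. The homogeneous systems (1) are exactly the couplings with $M$ free, and the rank is then the number of new potentials. Here we take $S_N=\partial_x$, which can always be arranged because translation commutes with every flow. Torsion in $M$ allows finitely many auxiliary unknowns, such as potentials of conservation laws or constants.

A *morphism* $\mathcal M\to\mathcal M'$ is a homogeneous $\mathcal A$-linear map commuting with all $\partial_m$, that is, a differential substitution $v=T(u,\partial_x)v'$. We use the following terms.

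- $\mathcal M$ *contains* $\mathcal M'$ if, for some morphism, the map $M\to M'$ has finite-dimensional cokernel.
- The morphism is an *isogeny* if the kernel of that map is also finite-dimensional.
- Two couplings are *equivalent* if they are joined by a chain of isogenies in either direction.
- A coupling of positive rank is *irreducible* if it contains none of smaller positive rank.

### 2.1. Couplings from enlarged Lax matrices

Put
$$g(\gamma,\beta)=\begin{pmatrix}1&\gamma\\ \beta&1+\gamma\beta\end{pmatrix},\qquad g=g\Big(-\frac b2,\frac{c}{1+a}\Big). \tag{4}$$
Then $W=gHg^{-1}$, and therefore
$$g^{-1}V_mg-g^{-1}\partial_mg=h_mH,\qquad h_m=A_m+\frac{B_mc}{1+a}=\lambda^m+\sum_{j\ge1}\Omega_{mj}\lambda^{-j}. \tag{5}$$
The polynomial $\Omega_{mj}$ has weight $m+j$, and zero curvature gives the conservation laws $\partial_l\Omega_{mj}=\partial_m\Omega_{lj}$.

Let $\mathfrak L=sl_2[\lambda]\oplus\mathfrak z$, where $\mathfrak z$ is abelian with basis $z_m$ ($m\ge0$) and $\zeta_j$ ($j\ge1$). Give $\lambda,z_m,\zeta_j$ the weights $1,m,-j$. The enlarged Lax matrices
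$$\bar V_m=V_m+z_m+\sum_j\Omega_{mj}\zeta_j \tag{6}$$
again satisfy the zero-curvature equations.

By a *representation* we mean a finite-dimensional $\mathfrak L$-module $X$ on which almost all $\zeta_j$ vanish. On it, $sl_2[\lambda]$ acts through $sl_2(O)$, where $O=\mathbb C[\lambda]/(\Pi)$ for some polynomial $\Pi$. This action integrates to $SL_2(O)$. Since $sl_2(O)$ is perfect, its radical $sl_2\otimes\operatorname{rad}O$ kills every irreducible representation. Write $O=O_0\times O'$, with $\lambda$ nilpotent in $O_0$ and invertible in $O'$. Negative powers of $\lambda$ will act through $O'$.

The joint eigenvalues $\omega=(\omega_m)_{m\ge0}$ of the elements $D_m=H\lambda^m+z_m$ are called *frequencies*. A frequency is *static* if $\omega_m=0$ for all $m\ge1$, and *dynamic* otherwise. Collecting generalized eigenspaces gives $X=X^{\rm st}\oplus X^{\rm dyn}$. We call $X$ *admissible* if

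- **(A1)** every $\zeta_j$ is nilpotent;
- **(A2)** $D_N$ is invertible on $X^{\rm dyn}$;
- **(A3)** $D_mX^{\rm st}=0$ for all large $m$.

Let $\tilde X=X^*[\mu,\mu^{-1}]$, with $\operatorname{wt}\mu=1$. An element of weight $k$ acts on the right of $\tilde X$, by composition followed by multiplication by $\mu^k$. The operators $\ell\mapsto\partial_m\ell+\ell\bar V_m$ on $\mathcal A\otimes\tilde X$ commute. A *loop module* is a graded subspace $G\subset\tilde X$ that is stable under $\mathfrak L$, under $sl_2\otimes\lambda^{-k}$ for $k\ge1$, and under the projection onto $\tilde X^{\rm st}$.

The static part of $\mathcal A\otimes G$ contains infinitely many auxiliary unknowns, which we remove by dressing. The map $\ell\mapsto\ell g$ replaces the $O'$-component of $V_m$ by $h_mH$. The coefficients of the dressed operators are the $D_m$, the $O_0$-components of $sl_2\otimes\lambda^k$, and the elements $H\lambda^{-j}$ and $\zeta_j$. They lie in
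$$\mathfrak s=sl_2(O_0)\oplus HO'\oplus\mathfrak z .$$
This algebra preserves $X^{\rm st}$ and $X^{\rm dyn}$, because for $m\ge1$ the element $D_m$ differs from a central element of $\mathfrak s$ by a commuting nilpotent one. The coefficients of positive weight kill every composition factor of the $\mathfrak s$-module $X^{\rm st}$. Consequently:

**(P)** A product of dressed coefficients vanishes on $X^{\rm st}$ once it has $\dim X$ factors of positive weight.

Let $X$ be admissible and $n\ge0$. Let $\Lambda^+$ be the $\mathfrak L$-submodule of $\tilde X$ generated by the elements of weight $\ge-n$. Let $\Lambda^-$ be the subspace of $\tilde X^{\rm st}$ generated under the dressed coefficients by the elements of weight $<n$. The weights of $\Lambda^+$ are bounded below by (A1). Those of $\Lambda^-$ are bounded above by (A3) and (P). Define
$$\mathcal L_n(G)=\{\ell\in\mathcal A\otimes(G\cap\Lambda^+):\ (\ell g)^{\rm st}\text{ has all its coefficients in }\Lambda^-\}. \tag{7}$$

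**Proposition 2.1.** *For every loop module $G$ of an admissible representation, $\mathcal L_n(G)$ is a coupling. Its equivalence class does not depend on $n$.*

*Proof.* The stability of $\Lambda^\pm$ shows that (7) is preserved by every $\partial_m$. It is the kernel of a graded $\mathcal A$-linear map
$$\mathcal A\otimes(G\cap\Lambda^+)\to\mathcal A\otimes\big(G^{\rm st}/(G^{\rm st}\cap\Lambda^-)\big).$$
This map is onto at the vacuum, where $g=1$. By the graded Nakayama lemma it is split surjective, and its kernel is free with vacuum fibre
$$(G^{\rm dyn}\cap\Lambda^+)\oplus(G^{\rm st}\cap\Lambda^+\cap\Lambda^-).$$
The first summand is finitely generated over $\mathbb C[\partial_N]$ by (A2), and the second is finite-dimensional. Increasing $n$ enlarges the fibre by a finite-dimensional space. ∎

A *datum* $\mathbf d=(\nu_i;n_i;\alpha)$ consists of finitely many distinct points $\nu_i\in\mathbb C$, positive integers $n_i$, and a sequence $(\alpha_m)_{m\ge0}$. Let $X_{\mathbf d}=\bigotimes_i\operatorname{Sym}^{n_i}\mathbb C^2$, with $\lambda=\nu_i$ in the $i$-th factor, $z_m=\alpha_m$ and $\zeta_j=0$. These are all the irreducible representations satisfying (A1), and different data give non-isomorphic ones. Their frequencies are
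$$\omega_m=\alpha_m+\sum_il_i\nu_i^m,\qquad l_i\in\{n_i,n_i-2,\dots,-n_i\}. \tag{8}$$
We call $\mathbf d$ *admissible* if some frequency is dynamic and every dynamic frequency has $\omega_N\ne0$.

For $\rho\in\mathbb C^*$ put $\rho\mathbf d=(\rho\nu_i;n_i;\rho^m\alpha_m)$. The stabilizer $\Gamma$ of an admissible datum is finite. It acts on $\tilde X_{\mathbf d}$ by $\mu\mapsto\rho\mu$ combined with the corresponding permutation of tensor factors. Put $\mathcal L_n(\mathbf d)=\mathcal L_n(\tilde X_{\mathbf d}^\Gamma)$.

For $n=0$ the static part of the fibre vanishes, so $\mathcal L_0(\mathbf d)$ is a system of the form (1). Multiplication by $\mu$ permutes the $\Gamma$-isotypic components cyclically, so the number of new potentials is
$$\operatorname{rank}\mathcal L_0(\mathbf d)=\frac{N\dim X_{\mathbf d}^{\rm dyn}}{|\Gamma|}. \tag{9}$$

For example, let $N=2$. The datum $(1;2k;0)$ gives a coupling with $4k$ new potentials. The datum $(\nu_1,\nu_2;1,1;0)$ with $\nu_1^4\ne\nu_2^4$ gives one with eight. These are the entries of two $2\times2$ matrices $v_1=\Psi$ and $v_2=\mu\Psi$, where $\partial_m\Psi=V_m(\nu_1\mu)\Psi-\Psi V_m(\nu_2\mu)$. With $L_mY=\nu_1^mHY-\nu_2^mYH$, the $t_1$-flow is
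$$\begin{aligned}
&p_t=2s,\quad q_t=-2w,\quad s_t=p_x+p^2q,\quad w_t=q_x-pq^2,\\
&v_{1,t}=L_1v_2+[W_1,v_1],\\
&v_{2,t}=L_1L_2^{-1}\big(v_{1,x}-\nu_1W_1v_2+\nu_2v_2W_1-[W_2,v_1]\big)+[W_1,v_2].
\end{aligned} \tag{10}$$

### 2.2. Solving an arbitrary coupling

Fix a coupling $\mathcal M$. We solve it in an algebra that contains the Lax eigenfunctions.

Given $\Pi$, let $\gamma,\beta,\theta$ be indeterminate elements of $O$, and put $\psi=g(\gamma,\beta)e^{\theta H}$. The equations $\partial_m\psi=V_m\psi$ read
$$\begin{gathered}
\partial_m\gamma=B_m+2(A_m+B_m\beta)\gamma,\qquad \partial_m\beta=C_m-2A_m\beta-B_m\beta^2,\\
\partial_m\theta=A_m+B_m\beta.
\end{gathered} \tag{11}$$
Adjoin also the times $t_m$ and potentials $y_j$ with $\partial_my_j=\Omega_{mj}$.

Let $\mathcal P$ consist of the series $\sum_if_i$, where $f_i$ is a homogeneous polynomial of degree $i$ in the generators of $\mathcal A$ and the coordinates of $\gamma,\beta$. Let $\mathcal E$ be the algebra of matrix coefficients of
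$$\exp\Big(\theta H+\sum t_mz_m+\sum y_j\zeta_j\Big)$$
in finite-dimensional modules of the abelian algebra $\mathfrak t=HO\oplus\mathfrak z$ on which almost all $\zeta_j$ vanish. Let $\mathcal U$ be the union of the algebras $\mathcal P\otimes\mathcal E$ over all $\Pi$.

A *solution* is an $\mathcal A$-linear map $\mathcal M\to\mathcal U$ commuting with all $\partial_m$. The Lie algebra $\mathfrak L$ acts on $\mathcal U$: the part $sl_2[\lambda]$ by infinitesimal right translations of $\psi$, and $z_m,\zeta_j$ by $\partial/\partial t_m,\partial/\partial y_j$. This action commutes with the flows, so the space $\operatorname{Sol}(\mathcal M)$ of solutions is an $\mathfrak L$-module. Since $\mathcal M$ is finitely generated, each solution involves a single $\Pi$ and generates a finite-dimensional $\mathfrak t$-module.

If an $\mathcal A$-linear map $\Phi:\mathcal M\to\mathcal A\otimes X^*$ satisfies $\Phi(\partial_m\ell)=\partial_m\Phi(\ell)+\Phi(\ell)\bar V_m$, then
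$$\sigma\longmapsto\big\langle\Phi(\cdot),\ \psi\,e^{\sum t_mz_m+\sum y_j\zeta_j}\sigma\big\rangle \tag{12}$$
is an $\mathfrak L$-map $X\to\operatorname{Sol}(\mathcal M)$. We shall show that all solutions arise in this way.

**Symbols.** Assign to $b_{i+1},c_{i+1},\gamma,\beta$ the symbols
$$\xi^i,\qquad \eta^i,\qquad \frac1{2(\xi-\lambda)},\qquad \frac1{2(\lambda-\eta)},$$
and to products the symmetrized products. By partial fractions, the part of $\mathcal P$ of bidegree $(j,k)$ is identified with the polynomials symmetric in $\xi_1,\dots,\xi_j$ and in $\eta_1,\dots,\eta_k$, divided by $\prod\Pi(\xi_i)\prod\Pi(\eta_i)$. By (11), the degree-preserving part of $\partial_m$ is multiplication by
$$\pi_m=2\sum\xi_i^m-2\sum\eta_i^m .$$

Let $I\subset R$ be the annihilator of $M$, and $\Sigma$ its zero set. The graded algebra $R/I$ is finite over $\mathbb C[\partial_N]$. Hence $\Sigma$ is a finite union of static points and of curves $\mu\mapsto(\alpha_m\mu^m)_m$ with $\alpha_N\neq0$. Define the resonance sets
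$$\mathcal Z_{jk}(\omega)=\{(\xi,\eta)\in\mathbb C^{j+k}:\ \omega+\pi(\xi,\eta)\in\Sigma\}.$$

**Lemma 2.2.** *The set $\mathcal Z_{jk}(\omega)$ is a proper subset if $j+k\ge2$. If $\omega$ is dynamic, it is proper for $j+k\ge1$, and it contains no irreducible hypersurface except possibly*

- *hyperplanes $\xi_i=\mathrm{const}$ or $\eta_i=\mathrm{const}$, when $j+k\le2$;*
- *the diagonal $\xi=\eta$, when $j=k=1$.*

*Proof.* For $j+k\ge2$ the functions $\pi_1,\pi_2$ are algebraically independent, whereas $\dim\Sigma\le1$. This gives the first claim.

Let $\omega$ be dynamic and let $\mathcal Z$ be an irreducible subvariety of $\mathcal Z_{jk}(\omega)$. Delete as many pairs $\xi_i,\eta_{i'}$ as possible that coincide identically on $\mathcal Z$, say $l$ pairs. Call the remaining coordinates $x_1,\dots,x_d$, with signs $\epsilon_i=\pm1$ according to their type. By the Vandermonde determinant, $\pi$ generically determines them up to order. So either they are all constant, or they are locally functions of the parameter on one curve of $\Sigma$:
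$$\omega_m+2\sum\epsilon_ix_i(\mu)^m=\alpha_m\mu^m .$$

In the second case, differentiation gives $\alpha_m=2\sum\epsilon_ix_i'\,(x_i/\mu)^{m-1}$ for all $m\ge1$. Equal coordinates have equal signs, so their terms do not cancel. The left side is independent of $\mu$, so uniqueness of such exponential sums makes each nonconstant $x_i$ proportional to $\mu$. If no $x_i$ were constant, $\omega$ would be static.

Thus, for $d\ge1$, one remaining coordinate is constant and the others depend on at most one parameter. The codimension of $\mathcal Z$ is therefore at least $l+d$ for $d\le1$, and at least $l+d-1$ for $d\ge2$. The remaining claims follow. ∎

**The twisted system.** Let $Y\subset\operatorname{Sol}(\mathcal M)$ be a finite-dimensional $\mathfrak t$-submodule and put $Q=Y^*$. Setting $\theta=t=y=0$ gives an $\mathcal A$-linear map $F:\mathcal M\to\mathcal P\otimes Q$ with
$$F\circ\partial_m=(\partial_m+D_m+\Theta_m)F,\qquad \Theta_m=\chi(A_m+B_m\beta-\lambda^m)+\sum_j\Omega_{mj}\zeta_j, \tag{13}$$
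where $\chi:O\to\operatorname{End}Q$ is the action of $HO$. Conversely, suppose that $F$ satisfies (13) with commuting operators $D_m,\chi(o),\zeta_j$. Multiplying $F$ by the exponential above and taking components then gives solutions.

Let brackets denote divided differences of the $m$-th power. Then $B_m$ has symbol $[\xi,\lambda]$, and the quadratic part of $A_m$ has symbol $-\frac12[\xi,\eta,\lambda]$. So the quadratic parts of $A_m+B_m\beta$ and of $h_m$ both have symbol $[\xi,\eta]/(2(\lambda-\eta))$. Hence $\Theta_m$ starts in degree two, with symbol
$$\frac{\varphi(\eta)\,\pi_m}{\xi-\eta},\qquad \varphi(\eta)=\frac14\chi\Big(\frac1{\lambda-\eta}\Big)+\frac14\sum_j\zeta_j\eta^{j-1}. \tag{14}$$
Every $\operatorname{End}Q$-valued rational function with denominator $\Pi$ has this form for a unique pair $(\chi,\zeta)$.

Suppose that $Q$ has a single frequency $\omega$, which is dynamic. On linear maps $P$ from $M$ to $Q$-valued rational symbols of a fixed positive degree, define the commuting operators
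$$d_mP=(\pi_m+D_m)P-P\circ\partial_m .$$
For $f\in I$ write $f(\mathbf x)-f(\mathbf y)=\sum_m f^{[m]}(\mathbf x,\mathbf y)(x_m-y_m)$. Substituting $\pi+D$ on the left and $\partial$ on the right gives
$$\sum_mf^{[m]}d_m=f(\pi+D). \tag{15}$$
Therefore, if $d_l\Delta_m=d_m\Delta_l$, the system $d_mP=\Delta_m$ has the unique solution
$$P=f(\pi+D)^{-1}\sum_mf^{[m]}\Delta_m . \tag{16}$$
Any $f\in I$ with $f(\pi+\omega)\not\equiv0$ may be used here. So the new poles of $P$ lie on the hypersurfaces of Lemma 2.2, and their orders are bounded uniformly on $M$.

Setting all variables in $\mathcal U$ to zero defines a map $\varepsilon:\operatorname{Sol}(\mathcal M)\to M^*$ with $\varepsilon(D_m\sigma)=\varepsilon(\sigma)\circ\partial_m$. Let $M^{*\rm dyn}$ be the span of the functionals that kill $\mathfrak m_\omega^kM$ for some $k$ and some dynamic $\omega$, where $\mathfrak m_\omega\subset R$ is the maximal ideal of $\omega$.

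**Proposition 2.3.** *The map $\varepsilon:\operatorname{Sol}(\mathcal M)^{\rm dyn}\to M^{*\rm dyn}$ is bijective.*

*Proof.* We treat one dynamic frequency $\omega$ at a time. Identify $\mathcal M$ with $\mathcal A\otimes M$ and expand $F=\sum F_i$ by degree. Then $F_0:M\to Q$ is $R$-linear.

Suppose that $\varphi$ commutes with the $D_m$ and that (13) holds below degree $i$. The degree-$i$ part $\Delta_m$ of $(\partial_m+D_m+\Theta_m)F-F\partial_m$ then satisfies
$$d_l\Delta_m-d_m\Delta_l=\big([\Theta_l,\Theta_m]F\big)_i . \tag{17}$$
The right side vanishes for $i\le3$. By (16), $F_0$ determines $F_1$. It also determines the rational solution $F_2^\circ$ of the degree-two equation with $\Theta$ omitted. By (14),
$$F_2=F_2^\circ-\frac{\varphi(\eta)}{\xi-\eta}F_0 . \tag{18}$$

*Injectivity.* Let $Y$ be a finite-dimensional $\mathfrak t$-submodule of frequency $\omega$, and let $Y_0=Y\cap\ker\varepsilon$. The restriction $Y^*\to Y_0^*$ is $R$-linear and kills $F_0$. By uniqueness it kills $F_1$ and $F_2^\circ$. Since $F_2$ has no pole on the diagonal, (18) shows that it also kills $\varphi(\eta)F_0$. Thus $\varepsilon(\mathfrak tY_0)=0$, and $Y_0$ is $\mathfrak t$-stable. For $Y=Y_0$ we have $F_0=0$, so all $F_i$ vanish by uniqueness. Hence $Y_0=0$.

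*Surjectivity.* Take $Q=M/\mathfrak m_\omega^kM$, and let $F_0$ be the projection. It suffices to extend $F_0$ to a solution of (13) with commuting coefficients.

The vectors $\tau(\eta)=(2m\eta^{m-1})_m$, $\eta\in\mathbb C$, are linearly independent. The Zariski tangent space of $R/I$ at $\omega$ is finite-dimensional. So for generic $\eta_1,\eta_2$ there are $f_1,f_2\in I$ with
$$\det\big(\partial_{\tau(\eta_j)}f_i(\omega)\big)\ne0 . \tag{19}$$
For $f\in I$ we have $f(D)=0$ on $Q$. In bidegree $(1,1)$ this gives
$$f(\pi+D)=(\xi-\eta)\big(\partial_{\tau(\eta)}f(D)+O(\xi-\eta)\big).$$
By (16) and (19), $F_2^\circ$ has at most a simple pole on the diagonal. Its residue is an $R$-linear map $M\to Q\otimes\mathbb C(\eta)$, because $d_mF_2^\circ$ is regular there. It therefore equals $\varphi(\eta)F_0$ for some $\varphi\in\operatorname{End}_R(Q)\otimes\mathbb C(\eta)$.

Use this $\varphi$ to define $\Theta$. Enlarge $\Pi$ so that it clears the poles of $\varphi$, and so that $F_1$ and the map (18) take values in $\mathcal P\otimes Q$. By Lemma 2.2 no new poles appear in degree three or higher. In particular, $F_3$ exists.

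Now take (17) in bidegree $(2,2)$ and set $\xi_1=\eta_1$, $\xi_2=\eta_2$. The terms that pair $\xi_1$ with $\eta_2$ are symmetric in $l,m$ and cancel. We obtain
$$d_l\Delta_m-d_m\Delta_l=\tfrac14\big(\tau_l(\eta_1)\tau_m(\eta_2)-\tau_m(\eta_1)\tau_l(\eta_2)\big)\,[\varphi(\eta_1),\varphi(\eta_2)]F_0 .$$
Apply $f_1^{[l]}f_2^{[m]}$ and sum over $l,m$. The left side vanishes by (15), since here $\pi=0$. The right side becomes
$$\tfrac14\det\big(\partial_{\tau(\eta_j)}f_i(D)\big)\,[\varphi(\eta_1),\varphi(\eta_2)]F_0 .$$
The determinant is invertible on $Q$ by (19). So the values of $\varphi$ commute, and the right side of (17) vanishes in every degree. Formula (16) now constructs all $F_i$. ∎

**Proposition 2.4.** *For an eigenvector of $\mathfrak t$ in $\operatorname{Sol}(\mathcal M)$, the lowest term of $F$ has degree at most one. Every solution generates a finite-dimensional $\mathfrak L$-module.*

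*Proof.* A lowest term, of bidegree $(j,k)$, is killed by all $d_m$. Identity (15), which holds for any frequency, shows that $\mathcal Z_{jk}(\omega)$ is the whole space. So $j+k\le1$, and $\omega_0+2(j-k)$ is one of the finitely many eigenvalues of $\partial_0$ on $M$. Thus $D_0$ has only finitely many eigenvalues on $\operatorname{Sol}(\mathcal M)$.

The strictly upper and lower triangular parts of $sl_2(O)$ are finite-dimensional and shift these eigenvalues by $\pm2$. They therefore act nilpotently. Since $\mathfrak t$ acts locally finitely, the Poincaré–Birkhoff–Witt theorem gives the claim. ∎

The solutions found so far are formal series. We now prove that they are local.

**Proposition 2.5.** *Every finite-dimensional submodule $X\subset\operatorname{Sol}(\mathcal M)$ is admissible. Its inclusion is given by (12), where $\Phi$ is the value at $\mu=1$ of a morphism $\mathcal M\to\mathcal L_n(\tilde X)$ for some $n$.*

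*Proof.* Setting $\psi=1$ and $t=y=0$ defines $\Phi$, with values in $X^*$-valued formal series in the $b_i,c_i$. Formula (12) recovers the solutions, since both sides have the same derivatives of all orders under $\mathfrak L$ at that point. Condition (A2) holds because, by Proposition 2.3, all dynamic frequencies lie in $\Sigma$.

*Step 1: a bound on weights.* Let $j_0$ be the largest index with $\zeta_{j_0}\ne0$, or $0$ if there is none. We consider two cases.

(a) All $\zeta_j$ are nilpotent. Choose a basis of $X^*$ adapted to the filtration by powers of the ideal $(\zeta_1,\zeta_2,\dots)$. For a monomial $f$ and a basis vector $e$, put $\iota(f\otimes e)=j_0\cdot(\text{depth of }e)$.

(b) The $\zeta_j$ are scalars, not all zero. Put $\iota(f\otimes e)=\frac12j_0\deg f$.

For homogeneous $\ell$, define the *excess* of a term $f\otimes e$ of $\Phi(\ell)$ as
$$\operatorname{wt}f-\operatorname{wt}\ell-\iota(f\otimes e).$$
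Applying $\partial_m$ to $\ell$, or multiplying $\ell$ by a monomial, neither raises the excess nor lowers the degree. So the largest excess $e_i$ among terms of degree $\le i$ is attained on the finitely many generators of $\mathcal M$, and $e_i<\infty$.

Suppose that $e_i>e_{i-1}$ with $i\ge2$. For $m\ge1$ the term $D_m$ of (6) strictly lowers the excess. Hence the terms of degree $i$ and excess $e_i$ define a nonzero map $P$ on $M$ with $\pi_mP=P\partial_m$ for $m\ge1$. This is impossible, because $\partial_1,\partial_2$ are algebraically dependent on $M$ while $\pi_1,\pi_2$ are independent. So every excess is at most $e_1$.

*Step 2: condition (A1) and polynomiality.* In case (b), let $P=\sum P_i$ be the part of $\Phi$ of excess $e_1$, and let $P_i$, $i\le1$, be its lowest term. The only degree-raising term of the equations that preserves the excess is the quadratic part of $\Omega_{mj_0}\zeta_{j_0}$. Hence
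$$P_{i+2}+\frac{\zeta_{j_0}\eta^{j_0-1}}{4(\xi-\eta)}\cdot P_i,$$
with the product symmetrized, intertwines $\partial_m$ with $\pi_m$ for $m\ge1$. It vanishes as in Step 1. But its first term is polynomial, and its second has a pole on a diagonal. So case (b) cannot occur.

Applying this to the joint eigenspaces of the $\zeta_j$, which are submodules, proves (A1). We are therefore in case (a), where bounded excess means that each $\Phi(\ell)$ is a polynomial. Multiply each term $f\otimes e$ of $\Phi(\ell)$ by $\mu^{\operatorname{wt}\ell-\operatorname{wt}f}$. This gives a homogeneous map $\Phi:\mathcal M\to\mathcal A\otimes\tilde X$ commuting with the flows. For large $n$ its image lies in $\mathcal A\otimes\Lambda^+$.

*Step 3: condition (A3).* The module $\mathcal M$ is finitely generated under $\mathcal A$ and $\partial_N$. By (P), the $\mu$-degree of $(\Phi(\ell)g)^{\rm st}$ is therefore bounded above, uniformly in $\ell$. Applying this bound to $\partial_m\ell$ shows that the degree of $\mu^m(\Phi(\ell)g)^{\rm st}\circ D_m$ is bounded uniformly in $m$ as well.

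The space $X_\infty=\sum_{m\ge m_0}D_mX^{\rm st}$ is $\mathfrak s$-stable and independent of $m_0$ for large $m_0$. By the last bound, $\Phi(\ell)g$ vanishes on it. Suppose that it contains a $\mathfrak t$-eigenvector. Since $X_\infty$ is stable under $SL_2(O_0)$, the corresponding map $F$ vanishes when the $O'$-components of $\gamma,\beta$ are replaced by the series $-b/2$ and $c/(1+a)$.

This substitution is injective on lowest terms of degree at most one. Indeed, a nonzero linear function of the $O'$-component of $b$ involves infinitely many $b_i$, and likewise for $c$. This contradicts Proposition 2.4. Hence $X_\infty=0$, which is (A3). The uniform degree bound places the image of $\Phi$ in $\mathcal L_n(\tilde X)$ for large $n$. ∎

### 2.3. The classification

The next theorem is the converse of Proposition 2.1.

**Theorem 2.6.** *Every coupling $\mathcal M$ admits an isogeny $\mathcal M\to\mathcal L_n(G)$, where $G$ is a loop module of an admissible representation of $sl_2[\lambda]\oplus\mathfrak z$. Thus, up to equivalence, the couplings are exactly the modules (7).*

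*Proof.* By Proposition 2.3, the finite-dimensional space $(M/(\partial_N-1)M)^*$ lifts to $\operatorname{Sol}(\mathcal M)^{\rm dyn}$. Let $X$ be the submodule generated by the lift. It is finite-dimensional by Proposition 2.4. Let $\Phi$ be the morphism of Proposition 2.5, and let $G$ be the smallest loop module containing its coefficients. Then $\Phi$ maps $\mathcal M$ to $\mathcal L_n(G)$. Write $\Phi_0$ for the map of vacuum fibres.

A homogeneous element of $\ker\Phi_0$ is killed by $\varepsilon(X)$, so it lies in $(\partial_N-1)M$. Being homogeneous, it is a torsion element. Hence $\ker\Phi_0$ is finite-dimensional.

Suppose that the cokernel is infinite-dimensional. Then a nonzero functional $\sigma$ on the fibre of $\mathcal L_n(G)$ kills $\Phi_0(M)$ and satisfies $\sigma\circ\partial_N=\sigma$. It vanishes on the static part. The operator $\partial_N$ is bijective on $\tilde X^{\rm dyn}$, and graded $\mathbb C[\partial_N^{\pm1}]$-submodules are direct summands. So $\sigma$ extends to a $\partial_N$-invariant functional on $\tilde X$ that vanishes on $\tilde X^{\rm st}$. It then belongs to the representation
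$$X'=(\tilde X/f\tilde X)^*,\qquad f(\mu)=\det(\mu^ND_N-1).$$

Formula (12) maps $X'$ to $\operatorname{Sol}(\mathcal M)$. The image of $\sigma$ is dynamic and is killed by $\varepsilon$, so it is zero. The kernel of this map is an $\mathfrak L$-submodule that annihilates the coefficients of $\Phi$. It is also stable under negative powers of $\lambda$ and under the static projection, since on $X'$ these are given by polynomials in $\lambda$ and in $D_N$. The kernel therefore annihilates $G$, which contradicts the choice of $\sigma$. ∎

For irreducible couplings the list has no repetitions.

**Theorem 2.7.** *Every coupling of positive rank contains some $\mathcal L_n(\mathbf d)$. The map $\mathbf d\mapsto\mathcal L_0(\mathbf d)$ is a bijection from admissible data, modulo $\mathbf d\sim\rho\mathbf d$, onto the equivalence classes of irreducible couplings.*

*Proof. Step 1: a nonzero morphism $\mathcal M\to\mathcal L_n(\mathbf d)$ has finite-dimensional cokernel at the vacuum.* Evaluation at $\mu=\rho$, followed by (12), embeds $X_{\rho\mathbf d}$ in $\operatorname{Sol}(\mathcal L_n(\mathbf d))$. For $\rho\in\mathbb C^*/\Gamma$ these modules are irreducible and pairwise non-isomorphic. Let $\mathcal X$ be their sum.

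On the dynamic part of $\tilde X_{\mathbf d}$ the operator $\partial_N$ is diagonal, with entries $\omega_N\mu^N$. So every eigenfunctional of $\partial_N$ on the fibre with nonzero eigenvalue is a combination of evaluations. By Proposition 2.3, $\mathcal X$ contains every eigenvector of $D_N$ with nonzero eigenvalue.

A nonzero morphism is nonzero at every $\mu=\rho$, by homogeneity. The pullback of solutions is therefore injective on each $X_{\rho\mathbf d}$, and hence on $\mathcal X$. By Proposition 2.3, no nonzero $\partial_N$-invariant functional kills the image of $M$. This proves the claim.

*Step 2: existence.* If $\mathcal M$ has positive rank, $\operatorname{Sol}(\mathcal M)$ contains a dynamic $\mathfrak t$-eigenvector. In the module it generates, choose a minimal submodule $X$ with $X^{\rm dyn}\ne0$. On $X$ the algebra $\mathfrak z$ acts by scalars. The sum $X_0$ of the proper submodules lies in $X^{\rm st}$, and $X/X_0$ is irreducible.

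Suppose that $X_0\ne0$. By (8), its composition factors have no nonzero evaluation point, and $z_m=0$ for $m\ge1$. The perfect algebra $sl_2(O')$ then kills $X_0$. High powers of $\lambda$ span $O'$, so (A3) shows that $HO'$ kills $X^{\rm st}$.

The space $H\operatorname{rad}O'$ maps $X$ into $X_0$ and preserves $X^{\rm dyn}$, so it kills $X^{\rm dyn}$ too. Hence the ideal $sl_2\otimes\operatorname{rad}O'$ that it generates kills $X$. By Weyl's theorem,
$$X=X^{sl_2(O')}\oplus sl_2(O')X .$$
The first summand is static and contains $X_0$. The second is then a proper submodule with dynamic vectors, contrary to minimality.

So $X=X_{\mathbf d}$ for an admissible datum. Take the morphism of Proposition 2.5, pass to a nonzero $\Gamma$-isotypic component, and multiply by a power of $\mu$. This gives a nonzero morphism to some $\mathcal L_n(\mathbf d)$. By Step 1, $\mathcal M$ contains $\mathcal L_n(\mathbf d)$. If $\mathcal M$ is irreducible, the ranks agree and the morphism is an isogeny.

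*Step 3: irreducibility.* If $\mathcal L_0(\mathbf d)$ contains a coupling of positive rank, that coupling contains some $\mathcal L_n(\mathbf d')$. Then $X_{\mathbf d'}$ embeds in $\operatorname{Sol}(\mathcal L_0(\mathbf d))$ and meets $\mathcal X$. So $\mathbf d'=\rho\mathbf d$, and all three ranks are equal.

*Step 4: uniqueness.* By Proposition 2.3, an isogeny induces a $\mathfrak t$-isomorphism between the spaces of dynamic solutions. For $\mathcal L_0(\mathbf d)$, the dynamic $\mathfrak t$-eigenvalues have the form
$$z_m\mapsto\rho^m\alpha_m,\qquad Ho\mapsto\sum l_i\,o(\rho\nu_i).$$
The highest and lowest weights cannot both be static. So the eigenvalues with maximal $\sum|l_i|$ have $|l_i|=n_i$, and they determine $\mathbf d$ up to scaling. Conversely, rescaling $\mu$ identifies $\mathcal L_0(\rho\mathbf d)$ with $\mathcal L_0(\mathbf d)$. ∎

## 3. Hamiltonian structures

In this section $N=1$ or $N=2$. The hierarchy is then Hamiltonian with a constant invertible operator $J$. For $N=2$ it is [1, 2]
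$$J=\begin{pmatrix}0&0&0&2\\0&0&-2&0\\0&2&0&0\\-2&0&0&0\end{pmatrix}.$$

### 3.1. The linearized hierarchy

Let $\mathcal T$ be the coupling $\dot u_{t_m}=K_m'(u)\dot u$, and let $\mathbf{ad}=(1;2;0)$ be the datum of the adjoint representation. For a traceless matrix $\Psi$ with $\partial_m\Psi=[V_m(\mu),\Psi]$, put
$$Z=\frac{\Psi}{\lambda-\mu},\qquad \dot W=[Z,W]. \tag{20}$$
Then
$$\dot V_m=(\lambda^m\dot W)_+=\frac{[\Psi,V_m(\lambda)-V_m(\mu)]}{\lambda-\mu}=\partial_mZ+[Z,V_m]. \tag{21}$$
So $\dot W$ solves the linearized hierarchy. These are the classical squared-eigenfunction solutions.

**Proposition 3.1.** *Formula (20) gives an isomorphism $\mathcal T\cong\mathcal L_0(\mathbf{ad})$. Every endomorphism of $\mathcal T$ is a scalar.*

*Proof.* In components, (20) reads $\dot W_{i+1}=[\Psi,V_i(\mu)]$. The dressed static part is found by putting $\Psi=W(\mu)$. It equals $-\partial_iW(\mu)$, which has $\mu$-degree exactly $-1$. So (20) maps $\mathcal T$ into $\mathcal L_0(\mathbf{ad})$. At the vacuum it reads $\dot b_{i+1}=-2\mu^i\Psi_{12}$ and $\dot c_{i+1}=2\mu^i\Psi_{21}$. This is bijective, so (20) is an isomorphism.

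The frequency $(2,2,\dots)$ has a one-dimensional eigenspace in $\operatorname{Sol}(\mathcal T)$, by Proposition 2.3. An endomorphism therefore acts on $X_{\mathbf{ad}}$ by a scalar. By homogeneity it is a constant times $\mu^k$. If the constant is nonzero, $k<0$ would violate the first condition in (7), and $k>0$ the second. ∎

The reduced coupling of [1] has the form $v_{t_m}=K_m'(u)v+F_m(u)$. It becomes a coupling in our sense after adjoining a constant unknown that multiplies $F_m$. Setting that unknown to zero is an isogeny onto $\mathcal T$. Its class is therefore the single point $\mathbf{ad}$ in Theorem 2.7.

### 3.2. Couplings with a local Hamiltonian structure

Call (1) *locally Hamiltonian* if all its flows have the form $\bar J\,\delta\mathcal H_m/\delta(u,v)$ for one Hamiltonian matrix differential operator $\bar J$. The coefficients and densities are differential polynomials in $u,v$. We do not assume that $\bar J$ is nondegenerate or homogeneous. The linearized hierarchy is locally Hamiltonian [3], with $\bar J=\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$.

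**Theorem 3.2.** *Let a homogeneous coupling (1) be locally Hamiltonian. Then either it contains $\mathcal T$, or the representation in Theorem 2.6 can be chosen so that $sl_2[\lambda]$ acts trivially. In particular, an irreducible locally Hamiltonian coupling is equivalent to the linearized hierarchy or to a system with constant coefficients.*

*Proof.* A Hamiltonian flow $\bar K_m$ preserves its operator:
$$\partial_m\bar J=\bar K_m'\bar J+\bar J\bar K_m'^{\dagger}.$$
Write $\bar J$ in blocks $J_{ik}$. Let $T_1$ and $T_2$ be the values of $J_{11}J^{-1}$ and $J_{21}J^{-1}$ at $v=0$. Let $B(v)$ be the part of $J_{21}J^{-1}$ that is linear in $v$. Since $K_m'J+JK_m'^\dagger=0$, we get
$$\begin{gathered}
\partial_mT_1=K_m'T_1-T_1K_m',\qquad \partial_mT_2=S_mT_2-T_2K_m',\\
\partial_mB=S_mB-BK_m'+S_m'[T_1\,\cdot\,]\,v.
\end{gathered} \tag{22}$$
The operators $T_1,T_2$ cannot both vanish. Otherwise skew-symmetry would make the first block row of $\bar J$ vanish at $v=0$, forcing $K_m=0$.

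If $T_2\ne0$, one of its homogeneous components is a nonzero morphism $\mathcal M\to\mathcal T$. By Step 1 of Theorem 2.7, $\mathcal M$ contains $\mathcal T$.

Otherwise $T_1$ is a nonzero constant by Proposition 3.1, and we normalize it to $1$. By (22), for any solutions $\dot u$ and $v$, the vector $\dot v=B(v)\dot u$ satisfies
$$\partial_m\dot v=S_m\dot v+S_m'[\dot u]v . \tag{23}$$

We construct a second solution of (23). Let $\sigma$ be a solution in the generalized eigenspace of a dynamic frequency $\omega$. Write it as in (12):
$$v=\Phi(u)\Psi_\sigma,\qquad \Psi_\sigma=\psi\,e^{\sum t_mz_m+\sum y_j\zeta_j}\sigma .$$
Choose $\kappa$ with $\Pi(\kappa)\ne0$ and adjoin $\psi(\kappa)$. Define $\dot u$ by (20), with
$$\mu=\kappa,\qquad \Psi=\psi(\kappa)\begin{pmatrix}0&1\\0&0\end{pmatrix}\psi(\kappa)^{-1}.$$

The matrix $g^{-1}Zg-g^{-1}\dot g$ commutes with $H$, so it equals $\sum_jk_j\lambda^{-j}H$. Each $k_j$ is linear in $\Psi$ and polynomial in $\kappa$. By (5) and (21), $\dot\Omega_{mj}=\partial_mk_j$. Hence $(Z+\sum k_j\zeta_j)\Psi_\sigma$ solves the linearized enlarged Lax system, and
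$$\dot v'=\Phi'[\dot u]\Psi_\sigma+\Phi\Big(\frac{\Psi}{\lambda-\kappa}+\sum_jk_j\zeta_j\Big)\Psi_\sigma$$
also solves (23).

The difference $\dot v'-\dot v$ is a solution of frequency $(\omega_m+2\kappa^m)_m$. For all but finitely many $\kappa$, this frequency is dynamic and, by Lemma 2.2, lies outside $\Sigma$. So $\dot v'=\dot v$ by Proposition 2.3.

This identity is linear in $\Psi$, and the coordinates of $\psi(\kappa)$ are independent variables. It therefore holds for every fixed $\Psi\in sl_2$. The term $\Phi\,\frac{\Psi}{\lambda-\kappa}\Psi_\sigma$ is rational in $\kappa$ and vanishes at infinity, while all other terms are polynomial in $\kappa$. So this term is zero.

The elements $1/(\lambda-\kappa)$ span $O$, so $\Phi\,Y\Psi_\sigma=0$ for all $Y\in sl_2(O)$. Since $\psi Y=(\psi Y\psi^{-1})\psi$, it follows that $Y\sigma=0$. Thus $sl_2[\lambda]$ kills all dynamic solutions. These generate the representations used in Theorems 2.6 and 2.7, which proves both statements. ∎

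In particular, the couplings (10) have no local Hamiltonian structure. The same holds for those with datum $(1;2k;0)$, $k\ge2$.

## 4. Concluding remarks

Enlarging the Lax matrices gives every homogeneous linear coupling of these hierarchies, provided that times and conservation laws are included as in (6). The spectral parameter need not be assumed, since it is recovered from commutativity of the flows. The irreducible couplings depend on arbitrarily many continuous parameters.

The construction extends to the five-potential problem (2). Put $\varpi=r-\frac12pq$. The spectral matrix is then $V_2-\varpi H$, and $\partial_x=\partial_2-\varpi\partial_0$ on $\mathcal A$. Using the same formula on $\mathcal M$, with $\partial_m\varpi=0$, turns each coupling into a coupling of the full hierarchy. We have not classified other possible dependences on $\varpi$.

Our equivalence does not distinguish source terms $F_m(u)$, and for reducible couplings the loop module in Theorem 2.6 is not unique. We have not treated nonhomogeneous couplings, couplings nonlinear in $v$, or nonlocal Hamiltonian operators.
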